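\documentclass[11pt,a4paper]{article}
\title{\bf Constantin and Iyer's representation formula on an arbitrary compact Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbf{P}}
\def\L{\mathcal L}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\T{\mathcal T}
\def\div{\textup{div}}
\def\d{\textup{d}}
\def\ii{\textup{i}}
\def\Ric{{\rm Ric}}
\def\Tr{{\rm Tr}}
\def\id{{\rm id}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\vspace{-8mm}
\begin{abstract}
Fang and Luo extended the Constantin--Iyer formula for the Navier--Stokes equations to compact Riemannian manifolds carrying a special family of vector fields, and they found such families on symmetric spaces. We prove that every compact Riemannian manifold carries one. Thus, for the de Rham--Hodge Laplacian, the formula always holds in its Euclidean form, with a volume-preserving flow and no weight. In dimension $n$ it suffices to use $16n^2$ Brownian motions, and the order $n^2$ is optimal. We also show that the conditions of Fang and Luo on the noise are necessary, and that for the covariant and Ebin--Marsden Laplacians their formula is available exactly on Einstein manifolds with nonnegative Einstein constant.
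\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq2$, without boundary and not necessarily orientable. An incompressible fluid on $M$ with viscosity $\nu>0$ is governed by
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+\nabla_uu+\nu(\square-S)u+\nabla p=0,\\
\div(u)=0,\quad u|_{t=0}=u_0.
\end{cases}
\end{equation}
Here $\square=-\Delta+\Ric$ is the de Rham--Hodge Laplacian, and $S$ is a smooth field of symmetric endomorphisms of $TM$ which selects the viscosity operator. The usual choices are $S=0$, $S=\Ric$ (the covariant Laplacian) and $S=2\Ric$ (the Laplacian of Ebin and Marsden \cite{EM}).

In the flat case, Constantin and Iyer \cite{CI} showed that the velocity is recovered by transporting $u_0$, as a $1$-form, along a volume-preserving stochastic flow, then projecting and averaging. On a manifold one has to choose the noise. Fang and Luo \cite{FL}, building on the work of Elworthy, Le Jan and Li \cite{ELL}, considered the flow of
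\begin{equation}\label{SDE}
\d X_t=\sqrt{2\nu}\,\sum_iA_i(X_t)\circ\d W^i_t+u_t(X_t)\,\d t,\quad X_0=x,
\end{equation}
where the smooth vector fields $A_i$ satisfy, for every vector field $v$,
\begin{align*}
&{\rm(a)}\ \ \sum_i\<A_i,v\>^2=|v|^2, &&{\rm(b)}\ \ \sum_i\nabla_{A_i}A_i=0,\\
&{\rm(c)}\ \ \sum_iA_i\wedge\nabla_vA_i=0, &&{\rm(d)}\ \ \sum_i\div(A_i)\,\L_{A_i}v=0.
\end{align*}
We recall their main result, in which $\P$ is the Leray--Hodge projection and $\rho_t$ is the density of the image of the Riemannian measure under $X_t$.

\begin{theorem}[Fang--Luo]\label{thm-FL}
Suppose that $M$ carries a family satisfying {\rm(a)--(d)}. A velocity $u_t\in C^{2,\alpha}$ solves \eqref{NS} with $S=0$ if and only if
\begin{equation}\label{FL}
u_t=\E\P\Big[\rho_t\,(X_t^{-1})^*u_0^\flat\Big]^\sharp.
\end{equation}
\end{theorem}

The hypothesis was verified in \cite{FL} for tori, spheres and symmetric spaces of compact type. The gradient system of a Nash embedding, which was used for the vorticity in \cite{Rapoport}, satisfies (a)--(c) but not (d), and its flow never preserves the volume. To our knowledge, the closest result on general manifolds is due to Fang \cite{Fang}. He kept the gradient system and compensated for the failure of (d) by inserting in \eqref{FL} an operator-valued Feynman--Kac weight, built from the shape operator of the embedding. He also observed that his method does not reach the Ebin--Marsden Laplacian unless $M$ is Einstein. For that operator a variational principle was obtained in \cite{ACF}.

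Our aim is to decide for which manifolds and which viscosity operators a formula of the form \eqref{FL} holds. After some preparations in Section \ref{sec-prep}, we prove in Section \ref{sec-rep} that \emph{every} $M$ carries a finite family of divergence-free vector fields satisfying (a)--(d). They are of the form $*(df_{i_1}\wedge\cdots\wedge df_{i_{n-1}})$, where $(f_1,\dots,f_m)$ is a suitable isometric immersion. Consequently, on every $M$, the system \eqref{NS} with $S=0$ is equivalent to
\begin{equation}\label{CI}
u_t=\E\P\Big[(X_t^{-1})^*u_0^\flat\Big]^\sharp,
\end{equation}
where $X_t$ preserves the volume (Theorem \ref{thm-main}). The same theorem treats any $S$, at the price of a source term involving the past of the solution.

In Section \ref{sec-other} we show that this price has to be paid. A noise for which \eqref{FL} represents the solutions of \eqref{NS} exists if and only if
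$$S=\kappa\,\id\quad\hbox{for some constant }\kappa\geq0,$$
and for $S=0$ the conditions (a)--(d) are necessary (Theorem \ref{thm-class}). On a manifold which is not Einstein, there is a smooth solution of the Ebin--Marsden equations which cannot be represented even if the noise depends on the solution and Feynman--Kac weights are allowed (Theorem \ref{thm-no}).

The family of Section \ref{sec-rep} is explicit but very large. In Section \ref{sec-few} we prove an analogue of Nash's embedding theorem for divergence-free vector fields, which brings the number of Brownian motions down to $16n^2$. For a generic metric, at least $n+n^2/12$ are needed (Theorem \ref{thm-few}). We do not determine the best constant. Two auxiliary lemmas are proved in Section \ref{sec-app}.

\section{Sums of squares of Lie derivatives}\label{sec-prep}

We identify vectors and covectors by the metric, and write $\flat,\sharp$ only when a pull-back is involved. Indices $a,b,c,d$ refer to an orthonormal frame $\{e_a\}$ and are summed when repeated. We denote by $(\cdot,\cdot)$ the $L^2$ product, by $\V$ the space of smooth divergence-free vector fields and by $H$ its closure in $L^2$. Thus $\P$ is the orthogonal projection onto $H$, and $\square\V\subset\V$. All families of vector fields below are finite and smooth.

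To a family $\{A_i\}$ we attach
$$Gv=\sum_i\L_{A_i}^2v,\qquad Kv=\sum_i\div(A_i)\nabla_vA_i,\qquad Z=\sum_i\nabla_{A_i}A_i,$$
and the tensor
$$\Gamma(\xi,\eta,\zeta)=\sum_i\<A_i,\xi\>\<\nabla_\zeta A_i,\eta\>.$$
Its traces are $\Gamma_{aba}=Z_b$ and $\Gamma_{abb}=\sum_i\div(A_i)\<A_i,e_a\>$. Differentiating (a) shows that $\Gamma$ is antisymmetric in $(\xi,\eta)$, while (c) says that it is symmetric. Hence
\begin{equation}\label{Gamma}
\hbox{(a), (b) and (c)}\quad\Longleftrightarrow\quad\hbox{(a) and }\Gamma=0.
\end{equation}
Using $\L_Av=\nabla_Av-\nabla_vA$ twice, we get for any family
\begin{equation}\label{G}
Gv=\sum_i\nabla^2_{A_i,A_i}v+\nabla_Zv-2\sum_i\nabla_{\nabla_{A_i}v}A_i
+\sum_i\big(\nabla_{\nabla_vA_i}A_i-\nabla^2_{A_i,v}A_i\big).
\end{equation}
The first identity in the next statement is \cite[Proposition 2.1]{Fang}.

\begin{proposition}\label{prop-G}
Under {\rm(a)--(c)}, we have $G=-\square+2K$. Moreover, {\rm(d)} then holds if and only if every $A_i$ is divergence-free.
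\end{proposition}

\begin{proof}
By \eqref{Gamma}, the first three terms of \eqref{G} reduce to $\Delta v$. Put $K'v=\sum_i\nabla_{\nabla_vA_i}A_i$. From $\nabla_vZ=0$ we get $\sum_i\nabla^2_{v,A_i}A_i=-K'v$. Since $\sum_iR(v,A_i)A_i=\Ric\,v$, this gives $G=\Delta+\Ric+2K'$. Next, the identity $\nabla_a\Gamma_{bac}=0$ and the commutation formula $\nabla_a\nabla_cA_a=\nabla_c\div(A)+\Ric_{cd}A_d$ yield
$$K'v+\sum_iv(\div A_i)\,A_i+\Ric\,v=0.$$
The middle term equals $-Kv$, because $\sum_i\div(A_i)A_i=0$. Hence $K'=K-\Ric$ and $G=-\square+2K$.

The relation $\sum_i\div(A_i)A_i=0$ also shows that (d) means $K=0$. The last assertion follows, since $\Tr K=\sum_i(\div A_i)^2$.
\end{proof}

In particular, the density $\rho_t$ in Theorem \ref{thm-FL} is always equal to $1$.

We shall often produce divergence-free fields from $2$-forms. Let $I(\xi)$ be the interior product, so that $I(\xi)(\xi\wedge w)=|\xi|^2w$ for $w\perp\xi$. For a smooth $2$-form $\beta$, set $(\delta\beta)_a=\nabla_d\beta_{da}$; then $\delta\beta\in\V$. For a real function $\phi$, a possibly complex $\beta$ and $\lambda>0$, the real and imaginary parts of
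\begin{equation}\label{osc}
E_\lambda(\phi,\beta)=\frac1{\ii\lambda}\,\delta\big(e^{\ii\lambda\phi}\beta\big)
=e^{\ii\lambda\phi}\Big(I(\nabla\phi)\beta-\frac{\ii}{\lambda}\,\delta\beta\Big)
\end{equation}
belong to $\V$.

\begin{lemma}\label{lem-symbol}
Let $D$ be a linear differential operator of order at most $k$ on vector fields, and let $\sigma(x,\xi)$ be obtained by replacing $\nabla$ by $\xi$ in its terms of order $k$. Suppose that $(Dv,v')=0$ for all $v,v'\in\V$ supported in an open set $O$. Then $\<\sigma(x,\xi)w,w'\>=0$ whenever $x\in O$, $\xi\neq0$ and $w,w'\perp\xi$.
\end{lemma}

\begin{proof}
Choose $\phi$ with $\nabla\phi(x)=\xi$, and real $\beta,\beta'$ supported in $O$ with $I(\xi)\beta(x)=w$ and $I(\xi)\beta'(x)=w'$. For any real $f\in C^\infty(M)$, as $\lambda\to\infty$,
$$0=(\ii\lambda)^{-k}\Big(DE_\lambda(\phi,\beta),\overline{E_\lambda(\phi,f\beta')}\Big)\longrightarrow
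\int_Mf\,\big\<\sigma(\cdot,\nabla\phi)I(\nabla\phi)\beta,\,I(\nabla\phi)\beta'\big\>\,\d x,$$
the product being extended bilinearly. As $f$ is arbitrary, the result follows.
\end{proof}

\section{Navier--Stokes equations on an arbitrary compact manifold}\label{sec-rep}

We begin with a consequence of Nash's theorem \cite{Nash}, according to which every compact Riemannian manifold has a smooth isometric embedding in a Euclidean space.

\begin{lemma}\label{lem-sphere}
For any Riemannian metric $h$ on $M$, there are finitely many smooth functions $\chi_j$ such that $\sum_j\chi_j^2=1$ and $\sum_jd\chi_j\otimes d\chi_j=h$.
\end{lemma}

\begin{proof}
If $(f_1,\dots,f_k)$ embeds $(M,h)$ isometrically, take the $2k$ functions $k^{-1/2}\cos(\sqrt kf_j)$ and $k^{-1/2}\sin(\sqrt kf_j)$.
\end{proof}

\begin{theorem}\label{thm-exist}
There is a finite family in $\V$ satisfying {\rm(a)--(d)}. Given a finite cover of $M$ by coordinate charts, each member can be taken with support in one of the charts.
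\end{theorem}

\begin{proof}
Take smooth functions $\psi_l$, each supported in one of the charts, with $\sum_l\psi_l^2=1$. For small $\varepsilon>0$, the tensor $h=\varepsilon^{-2}g-\sum_ld\psi_l\otimes d\psi_l$ is a metric. Let $\chi_j$ be given by Lemma \ref{lem-sphere}, and list the products $\varepsilon\psi_l\chi_j$ as $f_1,\dots,f_m$. Since $\sum_j\chi_jd\chi_j=0$,
$$\sum_idf_i\otimes df_i=\varepsilon^2\Big(\sum_ld\psi_l\otimes d\psi_l+h\Big)=g.$$
So $F=(f_1,\dots,f_m)$ is an isometric immersion, and each of its components is supported in a chart.

For $L=(i_1<\dots<i_{n-1})$, consider the closed form $\omega_L=df_{i_1}\wedge\cdots\wedge df_{i_{n-1}}$. These forms are the components, in the standard orthonormal basis, of the map
$$\Omega:\Lambda^{n-1}TM\to\Lambda^{n-1}\R^m,\qquad
\Omega(v_1\wedge\cdots\wedge v_{n-1})=dF(v_1)\wedge\cdots\wedge dF(v_{n-1}),$$
which is isometric on each fibre. By the Leibniz rule, $(\nabla_\zeta\Omega)(v_1\wedge\cdots\wedge v_{n-1})$ is a sum of exterior products, each containing a factor $\nabla dF(\zeta,v_j)$. This factor is a value of the second fundamental form, so it is normal to $dF(T_xM)$. Therefore the range of $\nabla_\zeta\Omega$ is orthogonal to that of $\Omega$. In other words, for $P,Q\in\Lambda^{n-1}T_xM$,
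\begin{equation}\label{forms}
\sum_L\omega_L(P)^2=|P|^2,\qquad\sum_L\omega_L(P)\,(\nabla_\zeta\omega_L)(Q)=0.
\end{equation}

For each $L$, orient a chart containing the support of $\omega_L$, set $A_L=*\omega_L$ there, and extend $A_L$ by zero. Since $\omega_L$ is closed, $A_L\in\V$. In a small oriented neighbourhood of any point, $A_L=\pm*\omega_L$ with a constant sign, and \eqref{forms} does not see these signs. The Hodge star is a parallel isometry, so \eqref{forms} gives (a) and $\Gamma=0$. We conclude by \eqref{Gamma}, condition (d) being obvious.
\end{proof}

\begin{remark}{\rm
With charts of diameter at most $r$, the covariance $\sum_LA_L(x)\otimes A_L(y)$ is the identity on the diagonal and vanishes for ${\rm dist}(x,y)>r$. Huang \cite{Huang} points out, in his study of scaling limits of transport noise, that sequences of divergence-free noises whose diagonal covariance is a constant multiple of the identity were not known on general manifolds.}
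\end{remark}

Now let $u\in C([0,T];C^{1,\alpha})$ be divergence-free, with $\alpha>0$. We say that $u$ solves \eqref{NS} if, for all $v\in\V$ and $t\leq T$,
\begin{equation}\label{weak}
(u_t,v)=(u_0,v)+\int_0^t\Big[\big(u_s,\nabla_{u_s}v-\nu\square v\big)+\nu(Su_s,v)\Big]\d s.
\end{equation}
Since $(u_s,\nabla_vu_s)=0$, we may replace $\nabla_{u_s}v$ here by $[u_s,v]$. Note that $[u_s,v]=\delta(u_s\wedge v)\in H$.

We use the following standard facts \cite{Kunita1,Kunita2}. Equation \eqref{SDE} defines a flow of $C^1$-diffeomorphisms, and $dX_t(x)$ and its inverse have moments of all orders, bounded on $[0,T]\times M$. The Jacobian $j_t=|\det dX_t|$ satisfies $\rho_t(X_t)j_t=1$, and $j_t=1$ if all $A_i\in\V$. For smooth $v$, the field $(X_t^{-1})_*v=(dX_t)^{-1}v(X_t)$ obeys Kunita's formula
\begin{equation}\label{Kunita}
\d\,(X_t^{-1})_*v=\sqrt{2\nu}\sum_i(X_t^{-1})_*(\L_{A_i}v)\,\d W_t^i+(X_t^{-1})_*\big(\nu Gv+[u_t,v]\big)\,\d t.
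\end{equation}
Finally, for a continuous $1$-form $\theta$ and a continuous vector field $v$, a change of variables gives
\begin{equation}\label{dual}
\big(\rho_t(X_t^{-1})^*\theta,v\big)=\big(\theta,(X_t^{-1})_*v\big).
\end{equation}

The next proof follows the duality argument of \cite{FL}, whose uniqueness step comes from \cite{Zhang}. The term of order zero is handled like the external force in \cite{CI}.

\begin{proposition}\label{prop-rep}
Suppose that $G=-\square+\kappa$ for a constant $\kappa$, and set
$$\theta_t=u_0^\flat+\nu\int_0^tj_s\,X_s^*\big((S-\kappa)u_s\big)^\flat\,\d s,\qquad
\tilde u_t=\E\P\Big[\rho_t(X_t^{-1})^*\theta_t\Big]^\sharp.$$
Then $u$ solves \eqref{NS} if and only if $u_t=\tilde u_t$ for all $t\leq T$.
\end{proposition}

\begin{proof}
The squared $L^2$ norm of $\rho_t(X_t^{-1})^*\theta_t$ is at most $\int_Mj_t^{-1}|(dX_t)^{-1}|^2|\theta_t|^2\,\d x$, so $\tilde u_t$ is well defined and bounded in $H$. By \eqref{dual}, $(\tilde u_t,v)=\E(\theta_t,(X_t^{-1})_*v)$ for every continuous $v\in H$. For $v\in\V$, apply the product rule and \eqref{Kunita} to $(\theta_t,(X_t^{-1})_*v)$. The stochastic integrals are martingales by the moment bounds, and the variation of $\theta$ contributes $\nu((S-\kappa)u_s,v)\,\d s$. Since $\nu Gv+[u_s,v]\in H$, we obtain
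\begin{equation}\label{linear}
(\tilde u_t,v)=(u_0,v)+\int_0^t\Big[\big(\tilde u_s,[u_s,v]-\nu\square v+\nu\kappa v\big)+\nu\big((S-\kappa)u_s,v\big)\Big]\d s.
\end{equation}
If $\tilde u=u$, this is \eqref{weak}.

Conversely, assume \eqref{weak} and put $z=u-\tilde u$. Subtract \eqref{linear} from \eqref{weak}. When $v\in\V$ is an eigenfield of $\square$, the variation of constants formula gives
$$(z_t,v)=\int_0^t\big(z_s,(\L_{u_s}+\nu\kappa)e^{-\nu(t-s)\square}v\big)\,\d s.$$
This extends to linear combinations of eigenfields, which are dense in $H$. As $\|e^{-\nu r\square}v\|_{H^1}\leq Cr^{-1/2}\|v\|_{L^2}$ for $r\leq T$, we get $\|z_t\|_{L^2}\leq C\int_0^t(t-s)^{-1/2}\|z_s\|_{L^2}\,\d s$. Iterating once and using Gronwall's lemma gives $z=0$.
\end{proof}

Combining Theorem \ref{thm-exist} with Propositions \ref{prop-G} and \ref{prop-rep}, where now $\kappa=0$ and $j_t=\rho_t=1$, we arrive at the main result.

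\begin{theorem}[Stochastic Lagrangian representation]\label{thm-main}
On every compact Riemannian manifold $M$ as above, there are $A_1,\dots,A_N\in\V$, depending only on $(M,g)$, with the following property. For any $\nu>0$ and any divergence-free $u\in C([0,T];C^{1,\alpha})$, the flow \eqref{SDE} preserves the volume, and $u$ solves \eqref{NS} with $S=0$ if and only if \eqref{CI} holds on $[0,T]$. For arbitrary $S$, it solves \eqref{NS} if and only if
\begin{equation}\label{source}
u_t=\E\P\Big[(X_t^{-1})^*\Big(u_0^\flat+\nu\int_0^tX_s^*(Su_s)^\flat\,\d s\Big)\Big]^\sharp,\quad t\in[0,T].
\end{equation}
Any finite family satisfying {\rm(a)--(d)} has this property.
\end{theorem}

\section{Other Laplacian operators and Einstein manifolds}\label{sec-other}

We now ask whether another noise could remove the time integral from \eqref{source}. Fix $\nu>0$. For $u_0\in\V$, the system \eqref{NS} has a unique smooth solution on some $[0,T]\times M$; see \cite[Chap.~17]{Taylor}, the term $\P S$ being bounded on every Sobolev space. We say that a family $\{A_i\}$, subject to no condition, \emph{represents} \eqref{NS} if each of these solutions satisfies \eqref{FL} for small $t$. By \eqref{dual}, this means
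\begin{equation}\label{repr}
(u_t,v)=\E\big(u_0,(X_t^{-1})_*v\big),\quad v\in\V.
\end{equation}

\begin{proposition}\label{prop-nec}
If $\{A_i\}$ represents \eqref{NS}, then it satisfies {\rm(a)--(c)}, and
$$2\sum_i(\div A_i)^2=\Tr S.$$
\end{proposition}

\begin{proof}
Differentiate \eqref{repr} at $t=0$, using \eqref{weak} and \eqref{Kunita}. We find $(u_0,Dv)=0$ for all $u_0,v\in\V$, where $D=G+\square-S$. We apply Lemma \ref{lem-symbol} three times.

By \eqref{G}, the symbol of order $2$ is $\big(\sum_i\<A_i,\xi\>^2-|\xi|^2\big)\id$. This gives (a). Hence $D$ has order at most $1$, and $\Gamma$ is antisymmetric in its first two arguments.

The symbol of order $1$ then gives
\begin{equation}\label{order1}
2\Gamma(\xi,w',w)=\<Z,\xi\>\<w,w'\>\quad\hbox{for }w,w'\perp\xi.
\end{equation}
Take $\xi=e_1$ and sum over $w=w'=e_2,\dots,e_n$. We get $-2\<Z,e_1\>=(n-1)\<Z,e_1\>$, so $Z=0$. By \eqref{order1} and antisymmetry, the $2$-form $\Gamma(\cdot,\cdot,w)$ is annihilated by every vector orthogonal to $w$. Thus $\Gamma=0$, and (a)--(c) hold.

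Finally $D=2K-S$ by Proposition \ref{prop-G}. The lemma with $k=0$ gives $\<(2K-S)w,w\>=0$ for all $w$, and it remains to take the trace.
\end{proof}

The obstruction which singles out Einstein manifolds appears at second order in time. The pressure sets distant fluid in motion at once, and $S$ turns this irrotational motion into vorticity.

\begin{proposition}\label{prop-far}
Suppose that $S$ is not a constant multiple of the identity. Then there are $u_0,w\in\V$ with disjoint supports such that the solution of \eqref{NS} satisfies $(u_t,w)=c_0t^2+O(t^3)$ with $c_0\neq0$.
\end{proposition}

\begin{proof}
Let $u_0,w\in\V$ have disjoint supports, and write $\P(Sw)=Sw-\nabla f$ with $f=\Delta^{-1}\div(Sw)$. By \eqref{weak},
$$\frac{\d}{\d t}(u_t,w)=\big(u_t,\nabla_{u_t}w-\nu\square w+\nu Sw\big),$$
so $(u_t,w)$ and its first derivative vanish at $t=0$. Moreover $\partial_tu|_{t=0}=\P F_0$, where $F_0=-\nabla_{u_0}u_0-\nu\square u_0+\nu Su_0$ vanishes near the support of $w$. Therefore
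$$\frac{\d^2}{\d t^2}\Big|_{t=0}(u_t,w)=-\nu(F_0,\nabla f)
=-\nu\int_M\nabla^2f(u_0,u_0)\,\d x-\nu^2(Su_0,\nabla f).$$

Assume that this is zero for all such pairs. Changing $u_0$ into $-u_0$ shows that the quadratic term vanishes by itself. By polarization and Lemma \ref{lem-symbol} with $k=0$, we have $\nabla^2f=0$ outside the support of $w$. Taking $w=\delta\beta$, we see that the operator
$$\mathcal N\beta=\nabla^2\Delta^{-1}\div(S\,\delta\beta)$$
on smooth $2$-forms does not enlarge supports. By Peetre's theorem \cite{Peetre}, such an operator is locally a differential operator. On the other hand, $\mathcal N$ is a classical pseudodifferential operator of order at most $2$, whose symbol of order $2$ is, up to a constant factor,
$$\beta\mapsto|\xi|^{-2}\,\beta(\xi,S\xi)\ \xi\otimes\xi.$$
This must be polynomial in $\xi$. Since $|\xi|^2$ is irreducible over $\R$ for $n\geq2$, the quadratic form $\beta(\xi,S\xi)$ is a multiple of $|\xi|^2$. It vanishes at an eigenvector of $S$, hence identically. As $\beta$ is arbitrary, $\xi\wedge S\xi=0$ for all $\xi$, that is, $S=s\,\id$ for a function $s$.

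Now $\div(s\,\delta\beta)=\<\nabla s,\delta\beta\>$, so $\mathcal N$ has order at most $1$, with symbol proportional to $|\xi|^{-2}\beta(\xi,\nabla s)\,\xi\otimes\xi$. Then $|\xi|^2$ divides the linear form $\beta(\xi,\nabla s)$ for every $\beta$. This forces $\nabla s=0$, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{thm-no}
Suppose that $S$ is not a constant multiple of the identity. There is a smooth solution $u$ of \eqref{NS} which admits no representation
\begin{equation}\label{general}
(u_t,v)=\E\int_M\big\<u_0(x),Q_t(x)\,v(Y_t(x))\big\>\,\d x,\quad v\in\V,\ t\hbox{ small},
\end{equation}
by measurable random points $Y_t(x)\in M$ and linear maps $Q_t(x):T_{Y_t(x)}M\to T_xM$ such that, as $t\to0$ and for every $r>0$,
\begin{equation}\label{local}
\int_M\E|Q_t(x)|^2\,\d x=O(1),\qquad\int_M\mathbb P\big({\rm dist}(x,Y_t(x))\geq r\big)\,\d x=o(t^4).
\end{equation}
\end{theorem}

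\begin{proof}
Take $u_0,w$ from Proposition \ref{prop-far}, and let $r$ be the distance between their supports. For $v=w$, the integrand in \eqref{general} vanishes unless ${\rm dist}(x,Y_t(x))\geq r$. The Cauchy--Schwarz inequality would give $(u_t,w)=o(t^2)$.
\end{proof}

The second condition in \eqref{local} holds for any It\^o processes starting from $x$ with uniformly bounded coefficients, since then $\E\,{\rm dist}(x,Y_t(x))^{10}=O(t^5)$ by the Burkholder--Davis--Gundy inequality. The coefficients may be random, may depend on time and on $u$, and may involve infinitely many Brownian motions. The first condition holds whenever $Q_t$ starts from the identity and solves a linear covariant equation with bounded coefficients. This covers $(dX_t)^{-1}$, with or without a Feynman--Kac weight.

\begin{theorem}\label{thm-class}
{\rm(i)} There is a family which represents \eqref{NS} if and only if $S=\kappa\,\id$ for a constant $\kappa\geq0$. In particular, for the covariant and the Ebin--Marsden Laplacians, there is one if and only if $\Ric$ is a nonnegative constant multiple of the identity.

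{\rm(ii)} For $S=0$, a family represents \eqref{NS} if and only if it satisfies {\rm(a)--(d)}.
\end{theorem}

\begin{proof}
Assertion (ii) follows from Proposition \ref{prop-nec} and Theorem \ref{thm-main}. If some family represents \eqref{NS}, then $S=\kappa\,\id$ by Theorem \ref{thm-no}, and $\kappa\geq0$ by Proposition \ref{prop-nec}.

Theorem \ref{thm-main} gives a family for $\kappa=0$, so let $\kappa>0$. Take $\{A_i\}$ from Theorem \ref{thm-exist} and $\{\chi_j\}$ from Lemma \ref{lem-sphere} with $h=\frac\kappa2g$. Since $\sum_j\chi_j^2=1$ and $\sum_j\chi_jd\chi_j=0$, the family $\{\chi_jA_i\}$ satisfies (a) and $\Gamma=0$. As $\div(\chi_jA_i)=A_i\chi_j$, its tensor $K$ is
$$Kv=\sum_{i,j}(A_i\chi_j)(v\chi_j)A_i=\frac\kappa2\sum_i\<A_i,v\>A_i=\frac\kappa2\,v.$$
Thus $G=-\square+\kappa$, and Proposition \ref{prop-rep} applies with $\theta_t=u_0^\flat$.
\end{proof}

\begin{remark}{\rm
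If $S=\kappa\,\id$ with $\kappa$ of either sign, the flow of Theorem \ref{thm-main} gives $u_t=e^{\nu\kappa t}\,\E\P[(X_t^{-1})^*u_0^\flat]^\sharp$. Indeed the right-hand side satisfies \eqref{linear}, and the same uniqueness argument applies. Hence the hypothesis on $S$ in Theorem \ref{thm-no} is also necessary.}
\end{remark}

\section{Volume-preserving flows with few Brownian motions}\label{sec-few}

We give a second construction of divergence-free families satisfying (a)--(d). Its plan is that of Nash \cite{Nash}: a perturbation theorem near ``free'' families is combined with an approximation by rapid oscillations. Here, in addition to the metric, we have to prescribe $\Gamma$ and to stay within $\V$.

Let $\T$ be the bundle of $3$-tensors with $\tau_{abc}=-\tau_{bac}$ and $\tau_{abb}=0$. Its rank is $n(n+1)(n-2)/2$. Let $\Pi$ be the orthogonal projection onto $\T$, and write $\tau_\xi=\tau(\cdot,\cdot,\xi)$. For a family $A=\{A_i\}$ in $\V$, set
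$$\Phi(A)=\Big(\sum_iA_i\otimes A_i,\ \Pi\Gamma\Big)\in C^\infty(S^2TM\oplus\T).$$
The map $\Phi$ is additive under concatenation of families. If $\Phi(A)=(g,0)$, then $\Gamma$ is a section of $\T$, so $\Gamma=0$ and (a)--(d) hold. By Whitney's theorem, we fix an immersion $(x^1,\dots,x^{2n}):M\to\R^{2n}$.

\subsection{Free families}

Let $\mathfrak{sl}$ be the bundle of trace-free $2$-tensors. We call a family $B^1,\dots,B^k\in\V$ \emph{free} if the bundle map
\begin{gather*}
\Lambda_B:(\Lambda^2TM)^k\to(\Lambda^2TM\otimes TM)\oplus(\Lambda^2TM\otimes\mathfrak{sl})\oplus\T,\\
\Lambda_B\gamma=\Big(\sum_i\gamma^i_{da}B^i_b,\ \ \sum_i\gamma^i_{da}\nabla_cB^i_b,\ \ \Pi\sum_i\gamma^i_{da}\nabla_d\nabla_cB^i_b\Big),
\end{gather*}
is onto at every point. This property is open in the $C^2$ topology and is preserved when all $B^i$ are multiplied by a nonzero constant.

\begin{proposition}\label{prop-free}
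There is a free family with at most $N_0=(n^2+2n-1)+\frac12n(n+1)+3$ members.
\end{proposition}

\begin{proof}
Let $\W\subset\V$ be the finite-dimensional span of the fields $\delta(p\,dx^j\wedge dx^k)$, where $p$ is a polynomial of degree at most $3$ in $x^1,\dots,x^{2n}$. Fix $x\in M$, $\xi\neq0$ and $w\perp\xi$. Take an affine function $\phi$ of the $x^j$ with $\phi(x)=0$ and $\nabla\phi(x)=\xi$, and a linear combination $\beta$ of the $dx^j\wedge dx^k$ with $I(\xi)\beta(x)=w$. For $s=0,1,2$, the field $\delta(\phi^{s+1}\beta)/(s+1)!$ belongs to $\W$. Its covariant derivatives of order less than $s$ vanish at $x$, and that of order $s$ is $\xi^{\otimes s}\otimes w$.

The tensors $\xi\otimes w$ with $w\perp\xi$ span $\mathfrak{sl}_x$. So the cases $s=0,1$ show that $C\mapsto(C(x),\nabla C(x))$ maps $\W$ onto $T_xM\oplus\mathfrak{sl}_x$. Lemma \ref{lem-generic}, applied to the dual bundle with $l=1$, gives $n^2+2n-1$ fields $B^i\in\W$ whose $1$-jets span $TM\oplus\mathfrak{sl}$ everywhere. These make the first two components of $\Lambda_B$ jointly onto. If $n=2$, then $\T=0$ and we are done.

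Let $n\geq3$. Using a smooth right inverse, we find coefficients $t_i(x,C)$, smooth in $x$ and linear in the $1$-jet of $C\in\W$ at $x$, such that $C^x=C-\sum_it_i(x,C)B^i$ has zero $1$-jet at $x$. Here the coefficients are frozen at $x$. Once $C$ is added to the family, the range of $\Lambda_B$ at $x$ contains $(0,0,\Pi(\gamma_{da}\nabla_d\nabla_cC^x_b))$ for every $2$-form $\gamma$. A tensor $\tau\in\T_x$ is orthogonal to all these elements exactly when the $2$-form
$$\ell(\tau,C)_{da}=\tau_{abc}\nabla_d\nabla_cC^x_b(x)-\tau_{dbc}\nabla_a\nabla_cC^x_b(x)$$
vanishes.

We claim that $\ell(\tau,\cdot)$ has rank at least $n-2$ if $\tau\neq0$. By Lemma \ref{lem-alg}, there is $\xi$ with $\xi\wedge\tau_\xi\neq0$, that is, $\tau_\xi$ is nonzero on $\xi^\perp$. Choose $w\perp\xi$ such that $\mu=\tau(\cdot,w,\xi)$ is not proportional to $\xi$. By the case $s=2$ and polarization, for each $\zeta\perp w$ some $C\in\W$ has zero $1$-jet at $x$ and $\nabla^2C(x)=(\xi\otimes\zeta+\zeta\otimes\xi)\otimes w$. For this field,
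$$\ell(\tau,C)=\xi\wedge\tau(\cdot,w,\zeta)+\zeta\wedge\mu.$$
If this is zero, then $\xi\wedge\zeta\wedge\mu=0$, so $\zeta$ lies in the plane spanned by $\xi$ and $\mu$. For $\zeta=\xi$ it equals $2\xi\wedge\mu\neq0$. The kernel in $w^\perp$ thus has dimension at most $1$, which proves the claim.

For $k=\frac12n(n+1)+3$ we have $k(n-2)={\rm rank}\,\T+3(n-2)\geq{\rm rank}\,\T+n$. By Lemma \ref{lem-generic}, we can add $k$ fields so that the range of $\Lambda_B$ contains $0\oplus0\oplus\T$. The resulting family is free.
\end{proof}

We use the Nash--Moser theorem in the following form \cite[Theorem III.1.1.3]{Hamilton}: a smooth tame map, defined on an open subset of a tame Fr\'echet space and with values in another, is locally surjective if its derivative has a smooth tame family of right inverses. Spaces of smooth sections over a compact manifold are tame, and nonlinear differential operators between them are smooth tame maps \cite[Part II]{Hamilton}.

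\begin{proposition}\label{prop-open}
Let $B$ be a free family with $k$ members. Every section in some $C^\infty$ neighbourhood of $\Phi(B)$ is equal to $\Phi(B')$ for a family $B'$ of $k$ elements of $\V$.
\end{proposition}

\begin{proof}
Consider $\Psi(\beta)=\Phi(\{B^i+\delta\beta^i\})$ on the open set of $\beta=(\beta^1,\dots,\beta^k)$ for which $C^i=B^i+\delta\beta^i$ is free. Given a section $(h,\tau)$ of $S^2TM\oplus\T$, put
$$y_{dabc}=\frac{g_{ac}h_{db}-g_{dc}h_{ab}}{2(n-1)}.$$
This tensor is antisymmetric in $(d,a)$ and trace-free in $(b,c)$. Define
$$\gamma=\Lambda_C^*(\Lambda_C\Lambda_C^*)^{-1}(0,y,-\tau/2),$$
so that $\Lambda_C\gamma=(0,y,-\tau/2)$. The map $(\beta,h,\tau)\mapsto\gamma$ is a nonlinear differential operator, linear in $(h,\tau)$. It suffices to check that $D\Psi(\beta)\gamma=(h,\tau)$.

Let $\eta^i=\delta\gamma^i$. Applying $\nabla_d$ to the first two components of $\Lambda_C\gamma$ gives
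\begin{align*}
\sum_i\eta^i_aC^i_b&=-y_{dabd}=\tfrac12h_{ab},\\
f_{abc}:=\sum_i\eta^i_a\nabla_cC^i_b&=\nabla_dy_{dabc}-\sum_i\gamma^i_{da}\nabla_d\nabla_cC^i_b.
\end{align*}
By the first line, the variation of $\sum_iC^i\otimes C^i$ is $h$. The projection $\Pi$ kills the tensors symmetric in $(a,b)$ and those of the form $g_{ac}v_b$. Hence it kills $\nabla_dy_{dabc}$, and $\Pi f=\tau/2$. The variation of $\Gamma_{abc}$ is
$$\sum_i\big(\eta^i_a\nabla_cC^i_b+C^i_a\nabla_c\eta^i_b\big)=f_{abc}-f_{bac}+\tfrac12\nabla_ch_{ab},$$
whose projection is $2\Pi f=\tau$.
\end{proof}

\subsection{Oscillating families}

Write the field \eqref{osc} as $e^{\ii\lambda\phi}(V+\ii Y)$ with $V,Y$ real. For the family formed by its real and imaginary parts, the phase cancels:
\begin{equation}\label{pair}
\sum_iA_i\otimes A_i=V\otimes V+Y\otimes Y,\quad
\Gamma_{abc}=V_a\nabla_cV_b+Y_a\nabla_cY_b-\lambda(V\wedge Y)_{ab}\nabla_c\phi.
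\end{equation}
Denote the value of $\Phi$ on this pair by $\Phi_\lambda(\phi,\beta)$. Let $\beta_1,\beta_2$ be real and $V_j=I(\nabla\phi)\beta_j$. From \eqref{osc} and \eqref{pair} we obtain, in the $C^\infty$ topology as $\lambda\to\infty$,
\begin{align}
\Phi_\lambda(\phi,\beta_1)&\to\Big(V_1\otimes V_1,\ \Pi\big(V_1\otimes\nabla V_1+(V_1\wedge\delta\beta_1)\otimes\nabla\phi\big)\Big),\label{lim1}\\
\Phi_\lambda\big(\phi,\lambda^{-1/2}(\beta_1-\ii\beta_2)\big)&\to\big(0,\ (V_1\wedge V_2)\otimes\nabla\phi\big).\label{lim2}
\end{align}
The last tensor lies in $\T$ because $V_1,V_2\perp\nabla\phi$.

\begin{proposition}\label{prop-dense}
Let $(q,\tau)$ be a smooth section of $S^2TM\oplus\T$ with $q$ positive definite. Then $(q,\tau)$ is a $C^\infty$ limit of values of $\Phi$ on families of $N_1=2n(n+1)+6n(2n-1)$ elements of $\V$.
\end{proposition}

\begin{proof}
We first produce $q$. Near any point, $q=\sum_{j=1}^nV_j\otimes V_j$ for a smooth frame $V_1,\dots,V_n$. Since $n\geq2$, the flow box theorem gives local functions $\phi_j$ with $\nabla\phi_j\neq0$ and $V_j\phi_j=0$. Cover $M$ by finitely many open sets $O_l$ on which such data exist, in such a way that the cover splits into $n+1$ classes of pairwise disjoint sets. For instance, take the open stars of the vertices in the barycentric subdivision of a fine triangulation. Choose $\psi_l\in C_c^\infty(O_l)$ with $\sum_l\psi_l^2=1$, and on $O_l$ consider
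$$E_\lambda\big(\phi_j,\ \psi_l\,|\nabla\phi_j|^{-2}\,\nabla\phi_j\wedge V_j\big),\quad j=1,\dots,n.$$
Adding together fields with disjoint supports does not change $\Phi$. So we obtain $2n(n+1)$ real fields on which, by \eqref{lim1}, $\Phi$ converges to $(q,\tau')$ for some smooth section $\tau'$ of $\T$.

It remains to produce $(0,\tau-\tau')$. We use \eqref{lim2} with the $3n(2n-1)$ pairs
$$\beta_1=dx^j\wedge dx^k,\qquad\phi\in\{x^j,\ x^k,\ x^j+x^k\},\qquad1\leq j<k\leq2n,$$
and one unknown $2$-form $\beta_2$ for each pair. The sum of the limits is a linear bundle map of the unknowns into $\T$. It suffices to prove that this map is onto at each point $x$, for then it has a smooth right inverse.

Let $\sigma\in\T_x$ be orthogonal to its range, and put $\Theta(\xi)=\xi\wedge\sigma_\xi$. Consider a pair with $\xi=\nabla\phi(x)\neq0$, and let $V=I(\xi)\beta_1$. We have $\sigma_\xi(V,Y)=0$ for all $Y\perp\xi$. Hence $I(V)\sigma_\xi$ is proportional to $\xi$, and
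\begin{equation}\label{ann}
I(V)\,\Theta(\xi)=0.
\end{equation}
After relabelling, the vectors $\xi_j=\nabla x^j(x)$, $j\leq n$, form a basis. For fixed $j$, the vectors $I(\xi_j)(\xi_j\wedge\xi_k)$ span the hyperplane $\xi_j^\perp$, so \eqref{ann} gives $\Theta(\xi_j)=0$. Thus $\sigma_{\xi_j}=\xi_j\wedge\mu_j$ for some $\mu_j$, and
$$\Theta(\xi_j+\xi_k)=\xi_j\wedge\xi_k\wedge(\mu_k-\mu_j),\quad j<k\leq n.$$
By \eqref{ann}, this decomposable form is annihilated by $I(\xi_j+\xi_k)(\xi_j\wedge\xi_k)$, a nonzero vector in the plane of $\xi_j$ and $\xi_k$. So it is zero. The quadratic map $\Theta$ therefore vanishes identically, and $\sigma=0$ by Lemma \ref{lem-alg}.
\end{proof}

\subsection{The number of vector fields}

Let $N(M,g)$ be the least size of a family satisfying (a)--(d). By Theorem \ref{thm-class}(ii), it is also the least number of Brownian motions with which \eqref{FL} represents the equations for $S=0$.

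\begin{theorem}\label{thm-few}
For every metric, $N(M,g)\leq16n^2$. For a $C^\infty$ open and dense set of metrics on $M$, $N(M,g)\geq n+n^2/12$.
\end{theorem}

\begin{proof}
Take a free family $B$ from Proposition \ref{prop-free}, scaled so that $g-\sum_iB^i\otimes B^i$ is positive definite. By Proposition \ref{prop-dense}, there are families $C_\lambda$ of $N_1$ fields with $\Phi(C_\lambda)\to(g,0)-\Phi(B)$. For large $\lambda$, Proposition \ref{prop-open} gives a family $B'$ of at most $N_0$ fields with $\Phi(B')=(g,0)-\Phi(C_\lambda)$. Together, $B'$ and $C_\lambda$ satisfy (a)--(d), and
$$N_0+N_1=\tfrac12(31n^2-3n+4)\leq16n^2.$$

For the lower bound, let $A_1,\dots,A_N$ satisfy (a)--(d) and fix $x\in M$. By (a), after a constant orthogonal transformation of the family we may assume that $A_1(x),\dots,A_n(x)$ are orthonormal and that $A_i(x)=0$ for $i>n$. Then $\Gamma=0$ gives $\nabla A_i(x)=0$ for $i\leq n$. The matrices $\alpha^i_{ac}=\<\nabla_{e_c}A_i,e_a\>(x)$ are trace-free by Proposition \ref{prop-G}. The identity $\nabla_d\Gamma_{abc}-\nabla_c\Gamma_{abd}=0$ becomes the Gauss-type equation (compare \cite{ELL})
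$$\<R(e_d,e_c)e_a,e_b\>=\sum_{i>n}\big(\alpha^i_{ac}\alpha^i_{bd}-\alpha^i_{ad}\alpha^i_{bc}\big).$$
So the curvature at $x$ lies in an $O(n)$-invariant semialgebraic set, depending only on $n$ and $N$, of dimension at most $(N-n)(n^2-1)$. The space of algebraic curvature tensors has dimension $n^2(n^2-1)/12$. If $N-n<n^2/12$, the curvature at $x$ is thus confined to a closed nowhere dense subset of that space. The metrics which avoid this subset form an open set. It is dense, since any small change of the curvature at $x$ is achieved by a $C^\infty$ small change of the metric.
\end{proof}

\section{Appendix: two auxiliary lemmas}\label{sec-app}

\begin{lemma}\label{lem-alg}
If $\tau\in\T_x$ and $\xi\wedge\tau_\xi=0$ for all $\xi\in T_xM$, then $\tau=0$.
\end{lemma}

\begin{proof}
By polarization, $e_c\wedge\tau_\xi+\xi\wedge\tau_{e_c}=0$. Apply $I(e_c)$ and sum over $c$. The first term gives $(n-2)\tau_\xi$. The second gives $\tau_\xi$, because $\sum_cI(e_c)\tau_{e_c}=0$. Hence $(n-1)\tau_\xi=0$.
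\end{proof}

The second lemma is a standard general position argument.

\begin{lemma}\label{lem-generic}
Let $\mathcal E,\mathcal F$ be vector bundles over $M$, let $\W$ be a finite-dimensional vector space, and let $\ell:\mathcal E_x\times\W\to\mathcal F_x$ be bilinear and depend smoothly on $x$. Suppose that $\ell(e,\cdot)$ has rank at least $l$ for every $e\neq0$. If $kl\geq n+{\rm rank}\,\mathcal E$, there are $C_1,\dots,C_k\in\W$ such that no $e\neq0$ satisfies $\ell(e,C_1)=\dots=\ell(e,C_k)=0$.
\end{lemma}

\begin{proof}
Cover the unit sphere bundle of $\mathcal E$ by finitely many open sets $O$, on each of which some $l$ components of $\ell(e,\cdot)$, in a local frame of $\mathcal F$, are linearly independent. The points $(e,C_1,\dots,C_k)\in O\times\W^k$ at which these components vanish on every $C_j$ form a submanifold of dimension
$$n+{\rm rank}\,\mathcal E-1+k\dim\W-kl<k\dim\W.$$
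Its projection to $\W^k$ has measure zero, so almost every choice works.
\end{proof}

\end{document}
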